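\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\n}{\mathrm{n}}
\newcommand{\aaa}{\mathrm{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the shifted convolution problem in mean,\\ without the circle method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimate
\[
\sum_{f\sim F}\sum_{n\sim N}\bigg|\sum_{l\sim L}t(n+l)t(n+l+f)\bigg|^{2}
\ll N^{2+\varepsilon}+N^{1+\varepsilon}LF
\]
for $1\leq L\leq N$ and $1\leq F\ll N$, where the $t(n)$ are the Hecke eigenvalues of a fixed non-holomorphic cusp form for the full modular group. This contains Suvitie's theorem on the same sum and confirms her conjecture. Weighted sums and holomorphic cusp forms are covered by the same argument. It rests on a lattice point count, a commutator identity and the resolvent of the Casimir operator. \\ \\
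\textbf{Mathematics Subject Classification (2020):} Primary 11F30; Secondary 11F70, 11F72. \\
\textbf{Keywords:} Shifted convolution sums, mean values, Casimir operator.
\end{abstract}

\section{Introduction}

The sums $\sum_{n}t(n)t(n+f)$, formed with the Hecke eigenvalues of a cusp form, are the cuspidal relatives of the additive divisor sums. An account of their history can be found in Blomer and Harcos \cite{BH}. We are concerned with their average size in short intervals, as measured by
\[
S(N,L,F)=\sum_{f\sim F}\sum_{n\sim N}\bigg|\sum_{l\sim L}t(n+l)t(n+l+f)\bigg|^{2},
\]
where $m\sim M$ means $M<m\leq 2M$ and the cusp form is non-holomorphic.

An estimate of Jutila, quoted as (2) in \cite{Suvitie}, gives $S(N,L,F)\ll N^{2+\varepsilon}L$ for $L,F\leq N$. It gains nothing when there are few shifts. In \cite{Suvitie2} Suvitie found bounds that do improve as $F$ decreases, both for the divisor function and for holomorphic cusp forms, starting from explicit spectral decompositions. In the non-holomorphic case the corresponding decomposition carries a correction term, and she left the following open.

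\begin{conj}[Suvitie]\label{con}
If $1\leq L\leq N$ and $1\leq F\ll N^{1-\varepsilon}$, then
\[
S(N,L,F)\ll N^{2+\varepsilon}+N^{1+\varepsilon}LF.
\]
\end{conj}

She returned to the problem in \cite{Suvitie}, whose main result (Theorem 2.6) is
\begin{equation}\label{old}
S(N,L,F)\ll N^{2+\varepsilon}F^{1/2}+N^{1+\varepsilon}LF
\qquad (L\leq N^{1-\varepsilon},\ F\ll N^{2/5}).
\end{equation}
It is derived from the bound
\begin{equation}\label{oldw}
N^{3+\varepsilon}(\delta L)^{-2}+N^{2+\varepsilon}+N^{1+\varepsilon}\delta LF
\qquad (F\ll\delta L)
\end{equation}
for the same sum with a smooth weight of length $\delta L$ (Theorem 2.5). The proof combines Jutila's circle method, Vorono\"{\i} summation, Kuznetsov's formula for both signs, the spectral large sieve, a bound for triple sums of Kloosterman sums and the fourth moment of $t(n)$. We know of no other proof in the literature.

The proof below uses none of these tools, and no oscillatory integral has to be analysed. Apart from the Fourier expansion, it needs two standard facts: a cusp form is bounded together with its derivatives, and the modular group has no exceptional eigenvalues. It yields Conjecture \ref{con} in full, and \eqref{oldw} without its first term.

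Several ideas are borrowed. Following Motohashi \cite{Mot14} and Blomer and Harcos \cite{BH}, we read shifted convolution sums as Fourier coefficients of a product of two automorphic forms on $SL_2(\R)$; this is the earlier approach closest to ours, although we do not decompose the product spectrally. Test vectors that depend on a large parameter are central to the work of Bernstein and Reznikov, and Lemma \ref{comm} is akin to their bound for $L^4$-norms (\cite{BR}, Theorem 2.6). We prove it by the positive commutator method of scattering theory (see \cite{Mourre}). Lemma \ref{res} adapts Selberg's recursion for Poincar\'e series \cite{Selberg}, combined with a resolvent bound as in Goldfeld and Sarnak \cite{GS}. Lemma \ref{horo} is a variant of Lemma 2.10 in \cite{Iwaniec}, and the passage to short intervals follows Gallagher \cite{Gallagher}.

\section{Results}

We write $e(x)=\exp(2\pi ix)$, and $\varepsilon$ denotes an arbitrarily small positive number that may change from line to line. Implied constants may depend on $\varepsilon$, on the cusp form, on fixed cut-off functions and on the implied constants in the hypotheses.

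Let $G=SL_2(\R)$, $\Gamma=SL_2(\Z)$ and
\[
\n[x]=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\aaa[y]=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},
\]
\[
X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
D=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
An element $V$ of the Lie algebra acts on functions by $V\Theta(g)=\frac{d}{dt}\Theta(g\exp tV)|_{t=0}$. A \emph{derivative} of $\Theta$ is the result of applying a product, possibly empty, of $X$, $D$ and $Y$. Let $\|\cdot\|$ be the norm of $L^2(\Gamma\backslash G)$, and let $\Hh$ be the space of smooth functions on $\Gamma\backslash G$ with all derivatives in $L^2$. The operators $X,D,Y$ are skew-symmetric on $\Hh$. For $\Theta\in\Hh$ put
\[
c_f(y;\Theta)=\int_0^1\Theta(\n[x]\aaa[y])e(-fx)\,dx .
\]
If $\chi(\xi)=\int\hat\chi(x)e^{ix\xi}\,dx$ belongs to $C_c^\infty(\R)$, we define
\[
\chi(P)\Theta(g)=\int_{-\infty}^{\infty}\hat\chi(x)\Theta(g\,\n[x])\,dx .
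\]
This is the function $\chi$ of the self-adjoint operator $P=-iX$. It preserves $\Hh$, and its norm on $L^2$ is at most $\sup|\chi|$.

Throughout, $T\geq1$ and $b\in[-2,2]$ are parameters on which no implied constant depends, and
\[
B=Y+bD .
\]
Let $\varphi$ be our cusp form viewed on $\Gamma\backslash G$ (see Section \ref{cusp}). For a derivative $\varphi_1$ of $\overline{\varphi}$ and a derivative $\varphi_2$ of $\varphi$ we form the product
\[
\Pi(\varphi_1,\varphi_2)(g)=\varphi_1(g\,\n[b]\aaa[1/T])\,\varphi_2(g\,\aaa[1/T]),
\]
and extend $\Pi$ bilinearly. Let $\A$ consist of the finite linear combinations of these products whose coefficients are polynomials in $b$ and $1/T$, and put
\[
\A_1=\A+D\A .
\]
An element of $\A$ or $\A_1$ is thus a fixed expression in $b$ and $T$, and implied constants may depend on the expression. The Fourier coefficients of
\[
\Phi_0=\Pi(X^2\overline\varphi,\varphi)
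\]
will turn out to be shifted convolution sums with an additive twist.

Differentiating an element of $\A$ by $D$ costs a factor $T$, so the trivial bound on $\A_1$ is $\|\Phi\|^2\ll T^2$. Differentiating by $B$ costs nothing. Geometrically, for $|b|\geq1$ the element $B$ generates the translations along the geodesic from $0$ to $b$, which passes near both $i/T$ and $b+i/T$. This is the source of the following saving.

\begin{lem}\label{comm}
If $\Phi\in\A_1$, $\chi\in C_c^\infty(\R)$ and $Z\geq1$, then
\[
\|\chi(P/Z)\Phi\|^2\ll ZT .
\]
\end{lem}

The next lemma has nothing to do with our cusp form.

\begin{lem}\label{res}
Let $\Psi=\chi(P)\Phi$ with $\chi\in C_c^\infty(\R)$ and $\Phi\in\Hh$. Then, uniformly in $\Phi$ and $F\geq1$,
\begin{multline*}
\sum_{f\sim F}\int_0^\infty\big(|c_f(y;\Psi)|^2+|c_f(y;D\Psi)|^2\big)y^{2\varepsilon-2}\,dy\\
\ll (T+F)\big(\|Y\Psi\|^2+T^{-2}\|BY\Psi\|^2\big).
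\end{multline*}
\end{lem}

Together they give the key estimate.

\begin{lem}\label{key}
Let $F\geq 1$ and $0<U\ll T/F$. If $|b|\geq1$ or $T=1$, then
\[
\sum_{f\sim F}\int_U^{2U}|c_f(y;\Phi_0)|^2\,\frac{dy}{y^2}\ll(1+U^{-\varepsilon})\Big(1+\frac FT\Big).
\]
\end{lem}

We state the main theorem for both kinds of cusp forms at once. Put $\lambda(m)=t(m)$ in the non-holomorphic case, and $\lambda(m)=a(m)m^{(1-k)/2}$ for a holomorphic cusp form of weight $k$ with Fourier coefficients $a(m)$.

\begin{thm}\label{main}
Let $N\geq1$ and $1\leq F\ll N$, and let $I\subset(0,2N]$ be a set of $H\geq 1$ consecutive integers. Suppose that the functions $w_{n,f}:I\to\mathbb{C}$ satisfy
\[
w_{n,f}(l)\ll1,\qquad w_{n,f}(l+1)-w_{n,f}(l)\ll H^{-1}
\]
uniformly. Then
\[
\sum_{f\sim F}\sum_{n\sim N}\bigg|\sum_{l\in I}w_{n,f}(l)\overline{\lambda(n+l)}\lambda(n+l+f)\bigg|^2
\ll N^{2+\varepsilon}+N^{1+\varepsilon}HF .
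\]
\end{thm}

The weights need not vanish at the ends of $I$, so sharp and smooth cut-offs are both special cases.

\begin{thm}\label{maass}
Let $1\leq L\leq N$ and $1\leq F\ll N$. Then
\[
S(N,L,F)\ll N^{2+\varepsilon}+N^{1+\varepsilon}LF .
\]
Moreover, let $\delta\geq 1/L$ and $1\leq A_1\leq A_2\leq2$ with $A_2-A_1\ll\delta$. For each $n$ let $W_n$ be a smooth function supported in $[A_1L+n,A_2L+n]$, with $W_n\ll1$ and $W_n'\ll(\delta L)^{-1}$. Then
\[
\sum_{f\sim F}\sum_{n\sim N}\bigg|\sum_{l\sim L}t(n+l)t(n+l+f)W_n(n+l)\bigg|^2
\ll N^{2+\varepsilon}+N^{1+\varepsilon}\delta LF .
\]
\end{thm}

\begin{thm}\label{hol}
For a holomorphic cusp form of weight $k$, Theorem \ref{maass} holds with $a(n+l)\overline{a(n+l+f)}$ in place of $t(n+l)t(n+l+f)$ and with both bounds multiplied by $N^{2k-2}$.
\end{thm}

\begin{rem}
Theorem \ref{maass} contains Conjecture \ref{con} as well as \eqref{old} and \eqref{oldw}, and Theorem \ref{hol} contains Theorem 2.8 of \cite{Suvitie}. The non-weighted holomorphic bound for $F\ll N^{1-\varepsilon}$ was first proved in \cite{Suvitie2}.
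\end{rem}

\begin{rem}
The multiplicativity of $\lambda(m)$ is never used. The boundedness of $\varphi$ is used, so the argument as it stands does not apply to the divisor function.
\end{rem}

\section{Notation and auxiliary lemmas}

\subsection{Cusp forms}\label{cusp}

A non-holomorphic Hecke cusp form for $\Gamma$ has the expansion
\[
u(x+iy)=y^{1/2}\sum_{m\neq0}\rho(m)K_{i\kappa}(2\pi|m|y)e(mx),
\]
where $\rho(m)=\rho(1)t(m)$ for $m\geq1$, the $t(m)$ are real and $\rho(1)\neq0$. We put $\varphi(g)=u(gi)$. For a holomorphic cusp form $u(z)=\sum_{m\geq1}a(m)e(mz)$ of weight $k$ we put $\varphi(g)=(ci+d)^{-k}u(gi)$, where $(c,d)$ is the bottom row of $g$. In both cases $\varphi$ is a smooth function on $\Gamma\backslash G$, and each of its derivatives is bounded (see \cite{Borel}, or Section 2 of \cite{BH}). Further,
\begin{equation}\label{four}
\varphi(\n[x]\aaa[y])=\sum_{m\in\Z}p_m(y)e(mx),\qquad
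p_m(y)=y^{1/2}\lambda(m)\K(my)\quad(m\geq1),
\end{equation}
where $\K(v)=\rho(1)K_{i\kappa}(2\pi v)$ or $\K(v)=v^{(k-1)/2}e^{-2\pi v}$, respectively. The ratio of $K_{i\kappa}(x)$ to $(\pi/2x)^{1/2}e^{-x}$ tends to $1$ as $x\to\infty$. So we can fix $v_0\geq1$ such that the smooth function $\K$ has no zero in $[v_0,\infty)$.

The Casimir operator
\[
\Omega=D^2-D+XY
\]
is essentially self-adjoint on $\Hh$ and commutes with right translations. We need only the location of its spectrum.

\begin{lem}\label{spec}
On the orthogonal complement of the constants in $L^2(\Gamma\backslash G)$, every point of the spectrum of $\Omega$ has the form $\mu^2-1/4$, with $\mu$ purely imaginary or $\mu\geq11/2$.
\end{lem}

This is the classical fact that only the unitary principal series and the discrete series of weights at least $12$ occur there; see \cite{MotEl}, or Sections 1 and 2 of \cite{BH}.

\subsection{Some identities and lemmas}

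Since $\n[x]\aaa[y]\n[t]=\n[x+yt]\aaa[y]$, we have
\begin{equation}\label{cf}
\begin{gathered}
c_f(y;X\Theta)=2\pi ify\,c_f(y;\Theta),\qquad c_f(y;D\Theta)=y\,c_f'(y;\Theta),\\
c_f(y;\chi(P)\Theta)=\chi(2\pi fy)\,c_f(y;\Theta).
\end{gathered}
\end{equation}
Multiplying matrices gives
\begin{equation}\label{conj}
\n[-x]D\n[x]=D+xX,\qquad \n[-x]B\n[x]=B-2xD+(bx-x^2)X .
\end{equation}
Applying $V$ to $g\mapsto\Theta(gh)$ gives $g\mapsto((h^{-1}Vh)\Theta)(gh)$. Hence \eqref{conj} and the definition of $\chi(P)$ show that
\begin{equation}\label{com}
\begin{aligned}
D\chi(P)&=\chi(P)D+P\chi'(P),\\
B\chi(P)&=\chi(P)B+2i\chi'(P)D+iP\chi''(P)+bP\chi'(P).
\end{aligned}
\end{equation}

\begin{lem}\label{class}
The elements of $\A$ lie in $\Hh$ and have norm $\ll1$. We have
\[
B\A\subset\A,\qquad D\A\subset T\A,\qquad B\A_1\subset\A_1,\qquad D\A_1\subset T\A_1,
\]
and $(1+b^2T^2)\Phi_0\in\A_1+D\A_1$.
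\end{lem}

\begin{proof}
The products are bounded and $\Gamma\backslash G$ has finite volume. The map $V\mapsto\aaa[T]V\aaa[1/T]$ sends $X,D,Y$ to $TX,D,Y/T$, and $\n[-b]B\n[b]=Y-bD$ by \eqref{conj}. The Leibniz rule therefore gives
\begin{align}
B\,\Pi(\varphi_1,\varphi_2)&=\Pi((Y/T-bD)\varphi_1,\varphi_2)+\Pi(\varphi_1,(Y/T+bD)\varphi_2),\nonumber\\
D\,\Pi(\varphi_1,\varphi_2)&=bT\,\Pi(X\varphi_1,\varphi_2)+\Pi(D\varphi_1,\varphi_2)+\Pi(\varphi_1,D\varphi_2).\label{leib}
\end{align}
This proves the first two inclusions. The other two follow, since $BD=DB+B-bD$.

By \eqref{leib}, every function $bT\,\Pi(X\varphi_1,\varphi_2)$ lies in $\A_1$. Using \eqref{leib} again, together with $DX=X(D+1)$, we obtain
\[
b^2T^2\Phi_0=D\big(bT\,\Pi(X\overline\varphi,\varphi)\big)-bT\,\Pi(X(D+1)\overline\varphi,\varphi)-bT\,\Pi(X\overline\varphi,D\varphi).
\]
The right hand side lies in $D\A_1+\A_1$, and $\Phi_0\in\A$.
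\end{proof}

The next lemma bounds Fourier coefficients by $L^2$-norms.

\begin{lem}\label{horo}
For $\Theta\in\Hh$, $U>0$ and $0<\theta\leq1$ we have
\[
\sum_{f\in\Z}\int_U^\infty|c_f(y;\Theta)|^2\,\frac{dy}{y^2}\ll\Big(\frac1\theta+\frac1U\Big)\big(\|\Theta\|^2+\theta^2\|B\Theta\|^2\big)
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Any smooth function $h$ satisfies $|h(0)|^2\leq2\theta^{-1}\int_0^\theta(|h|^2+\theta^2|h'|^2)$. By this and Parseval's identity, the left hand side is at most
\begin{equation}\label{box}
\frac2\theta\int_0^1\int_U^\infty\int_0^\theta\big(|\Theta|^2+\theta^2|B\Theta|^2\big)(\n[x]\aaa[y]\exp rB)\,\frac{dr\,dy\,dx}{y^2}.
\end{equation}
We have $\aaa[y]\exp rB=\aaa[y_1]\exp vY$ with $y_1=ye^{br}$ and $v=\int_0^re^{bt}\,dt$. Hence $(x,y,r)$ are coordinates on an open subset of $G$, and $y^{-2}\,dr\,dy\,dx=y_1^{-2}\,dv\,dy_1\,dx$ is the Haar measure in Bruhat coordinates. Let $E\subset G$ be the region $0\leq x<1$, $y\geq U$, $0\leq r\leq\theta$. By folding \eqref{box} into a fundamental domain, it suffices to show that for each $g\in G$ there are $\ll1+\theta/U$ elements $\gamma\in\Gamma$ with $\gamma g\in E$.

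The bottom row of an element of $E$ is $y_1^{-1/2}(v,1)$, where $y_1\gg U$ and $0\leq v\ll\theta$. It therefore lies in a triangle with a vertex at the origin and area $\ll\theta/U$. The bottom row of $\gamma g$ is a primitive vector of the lattice $\Z^2g$, of covolume $1$, and it determines $\gamma$ because $0\leq x<1$. Order the primitive vectors in the triangle by direction. Consecutive ones span with the origin non-overlapping triangles, each of area at least $1/2$. So their number is $\ll1+\theta/U$.
\end{proof}

For $1/2<\operatorname{Re}s<2$, let $R(s)$ be $(\Omega-s(s-1))^{-1}$ on the orthogonal complement of the constants, and $0$ on the constants. By Lemma \ref{spec} this is a bounded operator, holomorphic in $s$. It commutes with right translations, so it preserves $\Hh$ and commutes there with $X$, $D$, $Y$ and $\chi(P)$. We write $s=\sigma+i\tau$.

\begin{lem}\label{kato}
For $\Theta\in L^2(\Gamma\backslash G)$ and $1/2+\varepsilon\leq\sigma\leq3/2$ we have
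\[
\int_{-\infty}^\infty|s|^2\|R(s)\Theta\|^2\,d\tau\ll\|\Theta\|^2 .
\]
\end{lem}

\begin{proof}
Put $\nu=s-1/2$, so that $|s|\ll|\nu|$. At the point $\mu^2-1/4$ of the spectrum, $\nu R(s)$ is multiplication by
\[
\frac{\nu}{\mu^2-\nu^2}=-\frac12\Big(\frac1{\nu-\mu}+\frac1{\nu+\mu}\Big).
\]
By Lemma \ref{spec} we have $|\operatorname{Re}(\nu\pm\mu)|\geq\varepsilon$, whence $\int|\nu\pm\mu|^{-2}\,d\tau\leq\pi/\varepsilon$. Now integrate against the spectral measure of $\Theta$.
\end{proof}

\section{Proofs of the results}

\subsection{Proof of Lemma \ref{comm}}

The claim is trivial on $\A$, so it is enough to treat $D\Phi$ with $\Phi\in\A$. Put $\Phi_1=T^{-1}D\Phi$, which is again in $\A$, and
\[
\psi(\xi)=\int_{\xi/T}^{\xi/Z}|\chi(v)|^2\,dv .
\]
Then $\psi\in C_c^\infty(\R)$, and $\psi$, $\xi\psi'$ and $\xi\psi''$ are all $\ll1$. By \eqref{com} and the skew-symmetry of $B$,
\begin{multline*}
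2i\langle\psi'(P)D\Phi,\Phi_1\rangle=-\langle\psi(P)\Phi,B\Phi_1\rangle-\langle\psi(P)B\Phi,\Phi_1\rangle\\
-\langle(iP\psi''(P)+bP\psi'(P))\Phi,\Phi_1\rangle .
\end{multline*}
The right hand side is $\ll1$, since $\Phi$, $\Phi_1$, $B\Phi$ and $B\Phi_1$ belong to $\A$. On the other hand, $\psi'(\xi)=Z^{-1}|\chi(\xi/Z)|^2-T^{-1}|\chi(\xi/T)|^2$, so that
\[
\langle\psi'(P)D\Phi,\Phi_1\rangle=(ZT)^{-1}\|\chi(P/Z)D\Phi\|^2-\|\chi(P/T)\Phi_1\|^2 .
\]
The last term is $\ll1$, and the lemma follows.

\subsection{Proof of Lemma \ref{res}}

Let $f\sim F$. By \eqref{cf} and \eqref{com} there is a constant $C>0$, depending only on $\chi$, with the following property: if $\Theta\in\chi(P)\Hh$, then the $f$th coefficients of $\Theta$, $D\Theta$, $D^2\Theta$ and $Y\Theta$ vanish for $y\geq C/F$. This applies to $\Psi$ and to $R(s)\Psi=\chi(P)R(s)\Phi$.

For any $\Theta\in\Hh$, Lemma \ref{horo} shows that $\int_U^{2U}|c_f(y;\Theta)|^2\,dy/y$ stays bounded as $U\to0$. So if $c_f(y;\Theta)$ vanishes for large $y$, the integral
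\[
M_f(s;\Theta)=\int_0^\infty c_f(y;\Theta)y^{s-2}\,dy
\]
converges absolutely for $\sigma>1$, and partial integration gives $M_f(s;D\Theta)=(1-s)M_f(s;\Theta)$. In particular $D^2-D$ multiplies $M_f$ by $s(s-1)$.

Let $1<\sigma<2$. Up to an additive constant, which does not affect $c_f$, we have
\[
\Psi=\big(D^2-D-s(s-1)\big)R(s)\Psi+XYR(s)\Psi .
\]
The first term contributes nothing to $M_f(s;\Psi)$. Hence by \eqref{cf}
\begin{equation}\label{rec}
M_f(s;\Psi)=2\pi if\int_0^{C/F}c_f(y;\Theta_s)y^{s-1}\,dy,\qquad\Theta_s=R(s)Y\Psi .
\end{equation}

We estimate the right hand side for $1/2<\sigma<2$. Split the integral into the ranges $[U,2U]$ with $U=2^{-j}C/F$, $j\geq1$. Minkowski's and Cauchy's inequalities and Lemma \ref{horo} with $\theta=1/T$ bound its $\ell^2$-norm over $f\sim F$ by
\begin{multline*}
\ll F\sum_UU^{\sigma+1/2}\Big(T+\frac1U\Big)^{1/2}\big(\|\Theta_s\|+T^{-1}\|B\Theta_s\|\big)\\
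\ll(T+F)^{1/2}\big(\|\Theta_s\|+T^{-1}\|B\Theta_s\|\big),
\end{multline*}
because $U^{\sigma+1/2}\ll U$. The vectors $\Theta_s$ and $B\Theta_s=R(s)BY\Psi$ are holomorphic in $s$, so the same estimate shows that \eqref{rec} continues $M_f(s;\Psi)$ holomorphically to $\sigma>1/2$. Lemma \ref{kato} now gives
\begin{equation}\label{hardy}
\sum_{f\sim F}\int_{-\infty}^\infty|s|^2|M_f(s;\Psi)|^2\,d\tau\ll(T+F)\big(\|Y\Psi\|^2+T^{-2}\|BY\Psi\|^2\big)
\end{equation}
uniformly for $1/2+\varepsilon\leq\sigma\leq3/2$.

By \eqref{hardy} and Cauchy's inequality, $\int|M_f(s;\Psi)|\,d\tau$ is bounded in this strip. Therefore the Mellin inversion formula
\[
c_f(y;\Psi)=\frac1{2\pi i}\int_{(3/2)}M_f(s;\Psi)y^{1-s}\,ds
\]
holds, and the contour can be moved to $\sigma=1/2+\varepsilon$. On that line, Plancherel's theorem shows that the left hand side in the lemma equals
\[
\frac1{2\pi}\sum_{f\sim F}\int_{-\infty}^\infty\big(1+|1-s|^2\big)|M_f(s;\Psi)|^2\,d\tau ,
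\]
and \eqref{hardy} completes the proof.

\subsection{Proof of Lemma \ref{key}}

Write $\Nn(\Theta)=\sum_{f\sim F}\int_U^{2U}|c_f(y;\Theta)|^2y^{-2}\,dy$. We shall show that
\begin{equation}\label{claim}
\Nn(\Phi)+\Nn(D\Phi)\ll(1+U^{-\varepsilon})T^3(T+F)\qquad(\Phi\in\A_1).
\end{equation}
This suffices, since $(1+b^2T^2)\Phi_0\in\A_1+D\A_1$ by Lemma \ref{class}, and $1+b^2T^2\geq T^2$ by hypothesis.

Put $Z=\max(1,FU)$. Let $\Cc$ consist of the finite linear combinations of functions $\chi(P/Z)\Phi$, with $\chi\in C_c^\infty(\R)$ and $\Phi\in\A_1$, whose coefficients are polynomials in $b$, $1/T$ and $1/Z$. By Lemma \ref{comm}, Lemma \ref{class} and \eqref{com},
\begin{equation}\label{cc}
\|\Theta\|^2\ll ZT\quad(\Theta\in\Cc),\qquad D\Cc\subset T\Cc,\qquad B\Cc\subset\Cc+\frac TZ\,\Cc .
\end{equation}
Now fix $\chi$ equal to $1$ on $[0,8\pi]$, and for $\Phi\in\A_1$ put $\Psi=\chi(P/Z)\Phi\in\Cc$. By \eqref{cf} we have $\Nn(\Phi)=\Nn(\Psi)$ and $\Nn(D\Phi)=\Nn(D\Psi)$.

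If $FU\leq1$, then $Z=1$, and both $B$ and $Y=B-bD$ map $\Cc$ into $T\Cc$. Hence $\|Y\Psi\|^2+T^{-2}\|BY\Psi\|^2\ll T^3$, and \eqref{claim} follows from Lemma \ref{res}.

If $FU>1$, then $Z=FU\ll T$. Lemma \ref{horo} with $\theta=\min(1,Z/T)$ and \eqref{cc} give
\[
\Nn(\Phi)\ll\Big(\frac TZ+\frac1U\Big)ZT=T(T+F).
\]
The same bound holds for $T^{-1}D\Phi\in\A_1$, and \eqref{claim} follows again.

\subsection{Proof of Theorem \ref{main}}

For $\eta>0$ put
\[
\alpha_f(m,\eta)=m^2\eta\,\overline{p_m(\eta)}\,p_{m+f}(\eta),\qquad
S_f(\beta,\eta)=\sum_{m\in\Z}\alpha_f(m,\eta)e(-m\beta).
\]
Since $\n[x]\aaa[T\eta]\n[b]\aaa[1/T]=\n[x+bT\eta]\aaa[\eta]$, it follows from \eqref{four} and \eqref{cf} that
\[
c_f(T\eta;\Phi_0)=-4\pi^2\eta\,S_f(bT\eta,\eta).
\]
Let $\eta_0=v_0/N$. As $F\ll N$, Lemma \ref{key} applies with $U=T\eta_0$. If $|b|\geq1$ or $T=1$, it gives
\[
\sum_{f\sim F}\int_{\eta_0}^{2\eta_0}|S_f(bT\eta,\eta)|^2\,d\eta\ll N^\varepsilon(T+F).
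\]
Put $J_1=\{\beta:|\beta|\leq2\eta\}$ and $J_T=\{\beta:T\eta\leq|\beta|\leq2T\eta\}$ for $T=2,4,8,\ldots$. Integrating over $b$ and substituting $\beta=bT\eta$, we obtain
\begin{equation}\label{twist}
\frac1{\eta_0}\int_{\eta_0}^{2\eta_0}\sum_{f\sim F}\int_{J_T}|S_f(\beta,\eta)|^2\,d\beta\,d\eta\ll N^\varepsilon T(T+F).
\end{equation}

Next we pass to short intervals. For an integer $h$ with $1\leq h\leq H$ let
\[
Q_f(n,h,\eta)=\sum_{n<m\leq n+h}\alpha_f(m,\eta).
\]
These are the Fourier coefficients of $S_f(\beta,\eta)\sum_{j=1}^{h}e(j\beta)$, so by Parseval's identity
\[
\sum_{n\in\Z}|Q_f(n,h,\eta)|^2\leq\int_{-1/2}^{1/2}|S_f(\beta,\eta)|^2\min(H,|\beta|^{-1})^2\,d\beta .
\]
The $O(\log2N)$ sets $J_T$ with $T\leq N$ cover $[-1/2,1/2]$. On $J_T$ we have $\min(H,|\beta|^{-1})\ll\min(H,N/T)$, and
\[
T(T+F)\min(H,N/T)^2\leq N^2+NHF .
\]
Hence \eqref{twist} gives
\begin{equation}\label{short}
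\frac1{\eta_0}\int_{\eta_0}^{2\eta_0}\sum_{f\sim F}\sum_{n\in\Z}|Q_f(n,h,\eta)|^2\,d\eta\ll N^{2+\varepsilon}+N^{1+\varepsilon}HF .
\end{equation}

It remains to exchange the weights. By \eqref{four}, for $m\geq1$ we have
\[
\alpha_f(m,\eta)=\overline{\lambda(m)}\lambda(m+f)\,\omega(m),\qquad
\omega(m)=(m\eta)^2\,\overline{\K(m\eta)}\,\K((m+f)\eta).
\]
For real $m\in[N,4N]$ and $\eta_0\leq\eta\leq2\eta_0$, both $m\eta$ and $(m+f)\eta$ lie in a fixed compact subinterval of $[v_0,\infty)$. Thus $1/\omega\ll1$ and $(1/\omega)'\ll1/N\ll1/H$ there. So for $n\sim N$ the weights $w_{n,f}(l)/\omega(n+l)$ satisfy the same hypotheses as $w_{n,f}(l)$. Write $I=\{l_0+1,\ldots,l_0+H\}$. Partial summation and Cauchy's inequality give
\begin{multline*}
\bigg|\sum_{l\in I}w_{n,f}(l)\overline{\lambda(n+l)}\lambda(n+l+f)\bigg|^2\\
\ll|Q_f(n+l_0,H,\eta)|^2+\frac1H\sum_{1\leq h<H}|Q_f(n+l_0,h,\eta)|^2 .
\end{multline*}
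The left hand side does not depend on $\eta$. We sum over $n$ and $f$, average over $\eta$ and apply \eqref{short}. This proves the theorem.

\subsection{Proof of Theorems \ref{maass} and \ref{hol}}

For the first bound in Theorem \ref{maass}, apply Theorem \ref{main} with $I=(L,2L]\cap\Z$ and $w_{n,f}=1$. For the second, take $I=(A_1L,A_2L]\cap\Z$, which we may assume non-empty, and $w_{n,f}(l)=W_n(n+l)$. Then $H\ll\delta L$, so $W_n'\ll1/H$ as required.

For Theorem \ref{hol}, take the complex conjugate of the inner sum and use the same choices. The weights are now conjugated and multiplied by
\[
\big((n+l)(n+l+f)/N^2\big)^{(k-1)/2},
\]
which is $\ll1$ and has derivative $\ll1/N$ in $l$. This leaves a factor $N^{k-1}$ in front of the inner sum, and hence $N^{2k-2}$ in the bound.

\end{document}
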